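\documentclass{article}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\kat}[1]{\text{\textbf{\textsl{#1\/}}}}
\newcommand{\linpm}{\kat{lin}^\pm}
\newcommand{\vect}{\kat{vect}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\pari}{\operatorname{par}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\newcommand{\norm}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{mainthm}{Theorem}
\newtheorem{taller}[lemma]{$\!\!$}
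\newenvironment{blanko}[1]%
{\begin{taller}{\normalfont\bfseries #1}\normalfont}%
{\end{taller}}

\begin{document}

\title{Signed cardinality and objective determinants, \\ by counting arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, elementary proof of the theorem of Kock and M\o ller on
  signed cardinality and determinants of spans of groupoids, including its
  objective form and the universal property. Counting arrows with their parities
  defines an inner product, and in terms of it the cardinality of a span is a
  weighted sum of operators of rank at most one, indexed by the points of the
  apex.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

{\em Spans as matrices.} A span of finite groupoids $I\leftarrow M\to J$ can be
read as a matrix whose entries are the two-sided homotopy fibres ${}_iM_j$.
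Objective linear algebra~\cite{BHW,GKT} proves matrix identities by constructing
equivalences between such groupoids, and recovers the numerical identities by
taking cardinality. The numbers obtained in this way are never negative.

{\em Signs.} Kock and M\o ller~\cite{KM} removed this restriction by working over
$\PP=B\{\pm1\}$. Arrows are then even or odd, and the spans form a category
$\linpm$. Each ${}_iM_j$ becomes a {\em scalar}, that is, a groupoid with a sign
on each component, and so has a signed cardinality. Call a point {\em orientable}
if its automorphisms are all even. Choose one basepoint in each orientable
component of $I$, and let $\pi_0I^\circ$ be the set of these basepoints. The {\em
cardinality} of a span is the matrix
\begin{equation}\label{eq:card}
  \norm{M} \ := \ \left( \frac{\norm{{}_iM_j}}{\norm{j!}}
  \right)_{i\in\pi_0I^\circ,\ j\in\pi_0J^\circ} ,
\end{equation}
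regarded as a linear map $\Q_{\pi_0I^\circ}\to\Q_{\pi_0J^\circ}$. Here $j!$ is the
automorphism group of $j$. The exterior power $\Lambda^kI$ is the weak quotient
$I^k/\Sigma_k$, in which a permutation has its usual parity.

\subsection{Contributions}

We reprove the principal results of \cite{KM}, collected here in one statement.
They are numbered there as 2.12.4 for (i), 3.2.1 and 3.3.3 for (ii), 3.4.1 for
(iii), and 4.3.6--4.3.7 for (iv).

\begin{mainthm}[Kock--M\o ller]\leavevmode
\begin{enumerate}
  \item[\textup{(i)}] For spans $I\leftarrow M\to J\leftarrow N\to K$ over $\PP$
  there is a canonical equivalence of scalars
  $$
  {}_i(M\times_JN)_k \ \simeq \ \int_{j\in J} {}_iM_j\times{}_jN_k .
  $$
  \item[\textup{(ii)}] We have $\norm{{}_iM_j}=0$ unless $i$ and $j$ are both
  orientable, and \eqref{eq:card} defines a functor $\linpm\to\vect$ to rational
  vector spaces.
  \item[\textup{(iii)}] This functor preserves finite homotopy sums and extends
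  the sign representation $\PP\to\vect$. These properties determine it up to
  natural isomorphism.
  \item[\textup{(iv)}] Let $X\leftarrow A\to X$ be a span over $\PP$, let
  $\underline x=(x_1,\dots,x_n)$ list $\pi_0X^\circ$, and put
  $\Det A=\Lambda^nA$. There is a canonical equivalence of scalars
  $$
  {}_{\underline x}(\Lambda^nA)_{\underline x} \ \simeq \
  \sum_{\sigma\in\Sigma_n}\sign(\sigma)\prod_{r=1}^n {}_{x_r}A_{x_{\sigma r}} ,
  $$
  and $\norm{\Det A}=\det\norm{A}$.
\end{enumerate}
\end{mainthm}

{\em Summing over the apex.} The proof of functoriality in \cite{KM} decomposes
the composite span over the points of $J$. This brings in actions of the groups
$j!$, which need not preserve the signs of the individual factors, and it calls
for a theory of group actions on spans. We sum over the points of the apex
instead. Take one vector $\uu_x$ for {\em every} point $x$, subject to
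$\uu_x=\pari(a)\,\uu_y$ for each arrow $a:x\to y$, and put
$$
\ip{\uu_x}{\uu_y}=\sum_{a:x\to y}\pari(a), \qquad\qquad
L_M(v)=\sum_{m\in M} w(m)\,\rho_m\,\ip{v}{\uu_{sm}}\,\uu_{tm} .
$$
Here $s,t$ are the legs of the span, $\rho_m$ is the sign at $m$, and $1/w(m)$ is
the number of arrows leaving $m$. The matrix of $L_M$ is \eqref{eq:card}, and the
equation $L_N\circ L_M=L_{M\times_JN}$ holds term by term. Non-orientable points
drop out because $\uu_x=-\uu_x$, and the denominators $\norm{j!}$ are the squared
lengths of the basis vectors. The inner product also reduces the uniqueness in
(iii) to the case of scalars. This supplies the case of general morphisms, which
\cite{KM} omits from its direct proof and obtains from a theorem of
Harpaz~\cite{Harpaz}.

{\em Equivalences as inclusions.} In both (i) and (iv) we exhibit one side as a
full subgroupoid of the other, meeting every component. Signs are then compared by
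evaluating them on objects. There are no $2$-cell equations to check, no fibrant
replacement, and no need to analyse the orientable points of $\Lambda^nX$ or their
automorphisms. The argument for (iv) works for every entry of every exterior power
of any span, and gives $\norm{\Lambda^kM}=\Lambda^k\norm{M}$ for all $k$.

\subsection{Related work}

The framework and the theorem are those of \cite{KM}, where the suggestion of
(iii) is credited to Ramzi. From their proofs we retain the splitting of the
determinant according to permutations, and the colimit argument that determines
the functor in (iii) on objects. Our inner product is the cardinality of their
inner product of elementary states.

The closest other work is their sequel~\cite{KM2}, whose Theorem~3.7 is the
numerical composition formula with any finite abelian group in place of
$\{\pm1\}$. That paper describes two-sided fibres by triples with locally constant
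labels, as we do. Its Section~2 counts an unsigned homotopy pullback by a double
sum, using Leinster's weightings~\cite{Leinster}. The particular weight $w$ goes
back at least to Baez, Hoffnung and Walker~\cite{BHW}.

Linearisation of spans carrying local systems is well known in topological field
theory; see Freed--Hopkins--Lurie--Teleman~\cite{FHLT}, Trova~\cite{Trova}, and
Reutter--Schommer-Pries~\cite[\S2]{RSP}. In that language the $\uu_x$ generate the
colimit of the sign local system, the inner product is the norm map of Hopkins and
Lurie~\cite{HL}, and the functoriality in (ii) is an instance of the functoriality
of finite path integrals. The passage from sets to groupoids in our proof of (iii)
is an elementary form of the induction on truncation level in \cite{HL,Harpaz}. We
claim no novelty for these ingredients. The contribution is the short proof of the
whole theorem that results from combining them, in which none of the general
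functoriality or universality theorems is assumed.

\subsection{Organisation of the paper}

Section~\ref{sec:lin} writes out the definitions and proves (i).
Section~\ref{sec:card} proves (ii) and (iii), without using (i).
Section~\ref{sec:det} proves (iv).

\section{Linear algebra}\label{sec:lin}

All groupoids have finitely many objects and arrows; every essentially finite
groupoid is equivalent to such a one. We write $I(x,y)$ for the set of arrows
$x\to y$. Arrows and spans are composed from left to right. Linear maps are
composed in the usual order, with $\circ$.

\subsection{Parities, spans and scalars}

\begin{blanko}{Spans.}
  A {\em parity groupoid} is a groupoid $I$ with a functor $\pari:I\to\PP$. Thus
  each arrow has a parity $\pm1$, and $\pari(ab)=\pari(a)\pari(b)$. A {\em span}
  between parity groupoids consists of functors
  $I\xleftarrow{s}M\xrightarrow{t}J$ and signs $\rho_m=\pm1$, for $m\in M$, such
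  that
  \begin{equation}\label{eq:nat}
    \rho_m\,\pari(tf)=\pari(sf)\,\rho_{m'} \qquad\text{for all } f:m\to m' .
  \end{equation}
  These are the simplified $\PP$-spans of \cite[\S2.5]{KM}. An {\em equivalence}
  of spans is an equivalence $e:M\to M'$ with natural isomorphisms
  $\alpha_m:sm\to s'(em)$ and $\beta_m:tm\to t'(em)$ such that
  $\rho_m\pari(\beta_m)=\pari(\alpha_m)\rho'_{em}$.

  The composite of $I\leftarrow M\to J$ and $J\leftarrow N\to K$ has as apex the
  homotopy pullback $M\times_JN$. Its objects are the triples $(m,c,n)$ with
  $c:tm\to sn$, and their signs are $\rho_m\pari(c)\rho_n$. An arrow
  $(m,c,n)\to(m',c',n')$ is a pair $f:m\to m'$, $h:n\to n'$ with
  $c\cdot sh=tf\cdot c'$. Identity spans have identity legs and all signs $+1$.
  This defines $\linpm$. We write $I$ for the object denoted $\ZZ_{/I}$
  in~\cite{KM}.
\end{blanko}

\begin{blanko}{Scalars.}\label{scalars}
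  A {\em scalar} is a span $1\leftarrow S\to1$. By \eqref{eq:nat}, it is a
  groupoid with a sign function that is constant on components. An equivalence of
  scalars is an equivalence of groupoids preserving the signs of objects. In
  particular, {\em a scalar is equivalent to any full subgroupoid that meets all
  its components}.

  Sums of scalars are disjoint unions, products are cartesian products with signs
  multiplied, and $-S$ is $S$ with the signs reversed. The {\em cardinality}
  $$
  \norm{S}=\sum_{x\in\pi_0S}\frac{\rho_x}{\norm{x!}}
  $$
  is visibly invariant under equivalence and respects these three operations.
\end{blanko}

\begin{blanko}{Two-sided fibres.}\label{fibres}
  A point $x\in I$ gives a span $\name{x}=(1\leftarrow1\to I)$ and its transpose
  $\name{x}^*=(I\leftarrow1\to1)$, both with sign $+1$. The scalar ${}_iM_j$ is
  the composite of $\name{i}$, $M$ and $\name{j}^*$. Its objects are the triples
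  $$
  (a,m,b), \qquad a:i\to sm,\quad b:tm\to j, \qquad\text{with sign }
  \pari(a)\,\rho_m\,\pari(b) .
  $$
  An arrow $(a,m,b)\to(a',m',b')$ is an arrow $f:m\to m'$ with $a\cdot sf=a'$ and
  $b=tf\cdot b'$. For the identity span of $I$, the fibre at $(x,y)$ is equivalent
  to the composite of $\name{x}$ and $\name{y}^*$, which is the set $I(x,y)$
  signed by parity.
\end{blanko}

\subsection{Span composition in coordinates}

An arrow $g:j\to j'$ induces a functor
${}_iM_j\times{}_jN_k\to{}_iM_{j'}\times{}_{j'}N_k$, given on objects by
$$
(a,m,b;\,c,n,d)\longmapsto(a,m,bg;\,g^{-1}c,n,d) .
$$
It preserves the sign $\pari(a)\rho_m\pari(bc)\rho_n\pari(d)$. So we have a
$J$-indexed diagram of scalars. Its homotopy sum is its Grothendieck construction,
with the same signs.

\begin{prop}\label{prop:mult}
  There is a canonical equivalence of scalars
  ${}_i(M\times_JN)_k\simeq\int_{j\in J}{}_iM_j\times{}_jN_k$.
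\end{prop}

\begin{proof}
  On the right, an arrow from $(a,m,b;c,n,d)$ to $(a',m',b';c',n',d')$ is a triple
  $f:m\to m'$, $g:j\to j'$, $h:n\to n'$ with
  $$
  a\cdot sf=a',\qquad bg=tf\cdot b',\qquad c\cdot sh=gc',\qquad d=th\cdot d' .
  $$
  Consider the full subgroupoid of objects for which $b$ is an identity. It meets
  every component: take $g=b^{-1}$, with $f$ and $h$ identities. On this
  subgroupoid the second equation says $g=tf$, and the other three then define the
  arrows of ${}_i(M\times_JN)_k$. The sign of an object is
  $\pari(a)\rho_m\pari(c)\rho_n\pari(d)$ on both sides.
\end{proof}

\section{Cardinality}\label{sec:card}

\subsection{Weights}

For a point $x$ of a groupoid, let $w(x)$ be the reciprocal of the number of
arrows with source $x$. That number is $\norm{x!}$ times the number of objects in
the component of $x$. Hence the cardinality of a scalar can be written as a sum
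over all its objects:
\begin{equation}\label{eq:weights}
  \norm{S}=\sum_{x\in S}w(x)\,\rho_x .
\end{equation}
An arrow leaving $(a,m,b)$ in ${}_iM_j$ is just an arrow leaving $m$, since the
equations determine its target. Likewise an arrow leaving $(m,c,n)$ in
$M\times_JN$ is just a pair of arrows leaving $m$ and $n$. Therefore
\begin{equation}\label{eq:wmult}
  w(a,m,b)=w(m), \qquad w(m,c,n)=w(m)\,w(n) .
\end{equation}

\subsection{The inner product}

For a parity groupoid $I$, let $V(I)$ be the rational vector space with a
generator $\uu_x$ for each object $x$, and a relation $\uu_x=\pari(a)\,\uu_y$ for
each arrow $a:x\to y$.

\begin{lemma}\label{lem:basis}
  The formula $\ip{\uu_x}{\uu_y}=\sum_{a\in I(x,y)}\pari(a)$ defines a positive
  definite inner product on $V(I)$. If $x$ is not orientable then $\uu_x=0$. The
  vectors $\uu_i$, for $i\in\pi_0I^\circ$, form an orthogonal basis, with
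  $\ip{\uu_i}{\uu_i}=\norm{i!}$.
\end{lemma}

\begin{proof}
  Inversion of arrows shows that the formula is symmetric. It respects the
  relations, because composition with $c:x'\to x$ is a bijection
  $I(x,y)\to I(x',y)$ that multiplies parities by $\pari(c)$. An odd automorphism
  of $x$ gives $\uu_x=-\uu_x$. So every generator is $0$ or $\pm\uu_i$ with
  $i\in\pi_0I^\circ$. There are no arrows between distinct basepoints, and their
  automorphisms are even, so their Gram matrix is diagonal with entries
  $\norm{i!}>0$.
\end{proof}

We use this basis to identify $V(I)$ with $\Q_{\pi_0I^\circ}$.

\subsection{Cardinality as a functor}

\begin{blanko}{The operator of a span.}
  For a span $I\leftarrow M\to J$, define $L_M:V(I)\to V(J)$ by
  $$
  L_M(v)=\sum_{m\in M}w(m)\,\rho_m\,\ip{v}{\uu_{sm}}\,\uu_{tm} .
  $$
\end{blanko}

\begin{prop}\label{prop:functor}
  For all points $i\in I$ and $j\in J$ we have
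  \begin{equation}\label{eq:entry}
    \ip{L_M\uu_i}{\uu_j}=\norm{{}_iM_j} ,
  \end{equation}
  and $I\mapsto V(I)$, $M\mapsto L_M$ is a functor $\linpm\to\vect$.
\end{prop}

\begin{proof}
  Expanding the two inner products, and using \eqref{eq:weights} and
  \eqref{eq:wmult}, we get
  $$
  \ip{L_M\uu_i}{\uu_j}
  =\sum_m w(m)\,\rho_m\,\ip{\uu_i}{\uu_{sm}}\ip{\uu_{tm}}{\uu_j}
  =\sum_{(a,m,b)}w(m)\,\pari(a)\,\rho_m\,\pari(b)=\norm{{}_iM_j} .
  $$
  Equivalent spans have equivalent fibres, so they have the same operator. For a
  composite, expand the middle inner product and use \eqref{eq:wmult}:
  \begin{align*}
    L_N(L_M v)
    &=\sum_{m,n}w(m)w(n)\,\rho_m\ip{\uu_{tm}}{\uu_{sn}}\rho_n\,
      \ip{v}{\uu_{sm}}\,\uu_{tn}\\
    &=\sum_{(m,c,n)}w(m,c,n)\,\rho_m\pari(c)\rho_n\,\ip{v}{\uu_{sm}}\,\uu_{tn}
    \ = \ L_{M\times_JN}(v) .
  \end{align*}
  Finally, suppose the left leg of $M$ is the identity. For each arrow $a:x\to m$,
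  condition \eqref{eq:nat} gives
  $\pari(a)\rho_m\uu_{tm}=\rho_x\pari(ta)\uu_{tm}=\rho_x\uu_{tx}$. Since
  $w(m)=w(x)$, the vector $L_M\uu_x$ is the average of these terms over all arrows
  leaving $x$. Thus
  \begin{equation}\label{eq:forward}
    L_M\uu_x=\rho_x\uu_{tx} \qquad\text{when } s=\id .
  \end{equation}
  In particular, identity spans go to identity maps.
\end{proof}

This proves (ii). Indeed, by Lemma~\ref{lem:basis} the number \eqref{eq:entry}
vanishes if $i$ or $j$ is not orientable, and for basepoints $i,j$ the coefficient
of $\uu_j$ in $L_M\uu_i$ is
$$
\frac{\ip{L_M\uu_i}{\uu_j}}{\ip{\uu_j}{\uu_j}}=\frac{\norm{{}_iM_j}}{\norm{j!}} .
$$
So $L_M$ is the cardinality $\norm{M}$ of \eqref{eq:card}.

\subsection{The universal property}

\begin{blanko}{Homotopy sums.}\label{hsums}
  Let $\ZZ$ be the $2$-category of finite groupoids over $\PP$. Its morphisms are
  the spans $(t,\rho)$ with identity left leg. The homotopy sum $\int D$ of a
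  diagram $D:K\to\ZZ$, indexed by a finite groupoid, is its Grothendieck
  construction. The objects are those of all the $D_k$. The arrows are generated
  by those of the $D_k$, together with a transport arrow $x\to tx$ of parity
  $\rho_x$ for each $g:k\to k'$ and $x\in D_k$, where $D_g=(t,\rho)$. A functor
  $F:\linpm\to\vect$ {\em preserves finite homotopy sums} if the canonical map
  $\colim(F\circ D)\to F(\int D)$ is always invertible.\footnote{As in \cite{KM},
  this is the same as preserving colimits over finite groupoids in the
  $\infty$-category of spans. The reasons are those of the unsigned
  case~\cite[\S2.3]{Harpaz}. An invertible span has invertible legs, so every such
  diagram comes from $\ZZ$. Spans from $I$ to $W$ are families of finite groupoids
  indexed by $I\times_\PP W$, and the space of these takes Grothendieck
  constructions in $I$ to limits.}

  The functor $\PP\to\ZZ\to\linpm$ picks out the object $1$ and the one-point
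  scalars $\pm1$. To say that $F$ {\em extends the sign representation} means that
  its value on the object $1$ is identified with $\Q$, and that it sends the
  scalar $-1$ to $-\id$.
\end{blanko}

\begin{prop}\label{prop:universal}
  Cardinality preserves finite homotopy sums and extends the sign representation.
  Every functor $F:\linpm\to\vect$ with these two properties is naturally
  isomorphic to it.
\end{prop}

\begin{proof}
  It suffices to impose the relations defining $V(\int D)$ for generating arrows.
  So this space is $\bigoplus_kV(D_k)$ modulo the relations
  $\uu_x=\rho_x\uu_{tx}$, and by \eqref{eq:forward} it is the colimit of the
  $V(D_k)$. The second property is also an instance of \eqref{eq:forward}.

  Now let $F$ be given.

  {\em Objects.} A parity groupoid $I$ is the homotopy sum of $I\to\PP\to\ZZ$,
  with inclusions $\name{x}$. Hence $F(I)$ is the colimit of $I\to\PP\to\vect$.
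  This identifies $F(I)$ with $V(I)$, in such a way that $F(\name{x})$ sends $1$
  to $\uu_x$. It remains to show that $F(M)=L_M$ for every span. Write
  $\phi(S)\in\Q$ for the value of $F$ on a scalar $S$, and put
  $\lambda_y=F(\name{y}^*)$. By functoriality and \ref{fibres},
  \begin{equation}\label{eq:F}
    \lambda_y(\uu_x)=\phi\big(I(x,y)\big), \qquad
    \lambda_j\big(F(M)\uu_i\big)=\phi({}_iM_j) .
  \end{equation}

  {\em Scalars.} The empty scalar factors through the empty parity groupoid, so
  $\phi(\emptyset)=0$. Given any scalar $S$, declare all arrows of $S$ even, and
  factor the scalar as
  $$
  P=(1\leftarrow S\xrightarrow{=}S)\ \text{ with signs }+1,
  \qquad\text{followed by}\qquad
  Q=(S\xleftarrow{=}S\to1)\ \text{ with signs }\rho .
  $$
  Write $F(P)(1)=\sum_{x\in\pi_0S}c_x\uu_x$. The composite of $P$ and $\name{y}^*$
  is the groupoid of arrows into $y$, which is contractible and positive. So
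  \eqref{eq:F} gives $1=c_y\,\phi(S(y,y))$ for each $y\in\pi_0S$. The composite of
  $\name{x}$ and $Q$ is equivalent to the one-point scalar $\rho_x$, so
  $F(Q)\uu_x=\rho_x$. Together these give
  $$
  \phi(S)=\sum_{x\in\pi_0S}\frac{\rho_x}{\phi(S(x,x))} .
  $$
  When $S$ is a set, each denominator is the value of $F$ on the identity scalar,
  so $\phi(S)=\norm{S}$. For general $S$, each $S(x,x)$ is a positive set, so its
  value is now known to be $\norm{x!}$, and again $\phi(S)=\norm{S}$.

  {\em Spans.} The first equation of \eqref{eq:F} now says
  $\lambda_y=\ip{-}{\uu_y}$, and the second says
  $\ip{F(M)\uu_i}{\uu_j}=\norm{{}_iM_j}$. Comparison with \eqref{eq:entry} gives
  $F(M)=L_M$.
\end{proof}

\section{Exterior powers and determinants}\label{sec:det}

\subsection{Exterior powers}

\begin{blanko}{Definition.}
  The objects of $\Lambda^kI$ are the tuples $\underline x=(x_1,\dots,x_k)$ of
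  objects of $I$. An arrow $a:\underline x\to\underline y$ consists of a
  permutation $\sigma\in\Sigma_k$ and arrows $a_r:x_r\to y_{\sigma r}$. Its parity
  is $\sign(\sigma)\prod_r\pari(a_r)$. Arrows are composed by composing the
  permutations and the matching components. The exterior power of a span is
  $\Lambda^kI\leftarrow\Lambda^kM\to\Lambda^kJ$. Its legs apply $s$ and $t$ to the
  components and keep the permutation, and its signs are
  $\rho_{\underline m}=\prod_r\rho_{m_r}$.
\end{blanko}

We give the ordinary exterior power $\Lambda^kV(I)$ its usual inner product,
$$
\ip{v_1\wedge\dots\wedge v_k}{v'_1\wedge\dots\wedge v'_k}
=\det\big(\ip{v_p}{v'_q}\big)_{p,q} .
$$

\begin{lemma}\label{lem:wedge}
  The assignment $\uu_{\underline x}\mapsto\uu_{x_1}\wedge\dots\wedge\uu_{x_k}$
  defines an isometric isomorphism $V(\Lambda^kI)\to\Lambda^kV(I)$.
\end{lemma}

\begin{proof}
  It respects the relations, since the wedge product is multilinear and
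  alternating, and it is clearly surjective. Summing the parities of all arrows
  $\underline x\to\underline y$ gives
  $\ip{\uu_{\underline x}}{\uu_{\underline y}}
  =\sum_\sigma\sign(\sigma)\prod_r\ip{\uu_{x_r}}{\uu_{y_{\sigma r}}}$.
  So the map preserves inner products, and is therefore injective.
\end{proof}

\subsection{Minors and determinants}

Part (iv) of the theorem is contained in the next two statements.

\begin{prop}[Leibniz expansion for all minors]\label{prop:leibniz}
  For any span $I\leftarrow M\to J$ and any tuples $\underline x\in\Lambda^kI$ and
  $\underline y\in\Lambda^kJ$, there is a canonical equivalence of scalars
  $$
  {}_{\underline x}(\Lambda^kM)_{\underline y} \ \simeq \
  \sum_{\sigma\in\Sigma_k}\sign(\sigma)\prod_{r=1}^k{}_{x_r}M_{y_{\sigma r}} .
  $$
\end{prop}

\begin{cor}\label{cor:det}
  Under the isomorphisms of Lemma~\ref{lem:wedge}, we have
  $\norm{\Lambda^kM}=\Lambda^k\norm{M}$. In particular
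  $\norm{\Det A}=\det\norm{A}$ for every span $X\leftarrow A\to X$.
\end{cor}

\begin{proof}[Proof of the Proposition]
  An object on the left is a triple $(a,\underline m,b)$ with
  $a:\underline x\to s\underline m$ and $b:t\underline m\to\underline y$. Consider
  the full subgroupoid of objects for which the permutation of $a$ is the
  identity. It meets every component: if $a$ has permutation $\tau$, use the arrow
  $\underline m\to(m_{\tau1},\dots,m_{\tau k})$ with permutation $\tau^{-1}$ and
  identity components.

  This subgroupoid is the right-hand side. An object of it consists of the
  permutation $\sigma$ of $b$ together with $k$ objects
  $(a_r,m_r,b_r)\in{}_{x_r}M_{y_{\sigma r}}$, and its sign is
  $$
  \pari(a)\,\rho_{\underline m}\,\pari(b)
  =\sign(\sigma)\prod_r\pari(a_r)\,\rho_{m_r}\,\pari(b_r) .
  $$
  For an arrow $f$ between two such objects, the equation $a\cdot sf=a'$ forces
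  the permutation of $f$ to be the identity. Then $b=tf\cdot b'$ forces
  $\sigma=\sigma'$. What remains of the two equations says exactly that each $f_r$
  is an arrow of ${}_{x_r}M_{y_{\sigma r}}$.
\end{proof}

\begin{proof}[Proof of the Corollary]
  Take cardinalities in the Proposition. By \eqref{eq:entry}, and with the
  identifications of Lemma~\ref{lem:wedge}, this gives
  $$
  \ip{L_{\Lambda^kM}\,\uu_{\underline x}}{\uu_{\underline y}}
  =\det\big(\ip{L_M\uu_{x_p}}{\uu_{y_q}}\big)_{p,q}
  =\ip{(\Lambda^kL_M)\,\uu_{\underline x}}{\uu_{\underline y}}
  $$
  for all $\underline x$ and $\underline y$. Hence $L_{\Lambda^kM}=\Lambda^kL_M$.
  If $X$ has $n$ orientable components, then $\dim V(X)=n$. So $V(\Lambda^nX)$ is
  a line, on which $\Lambda^nL_A$ is multiplication by $\det L_A$.
\end{proof}

\begin{blanko}{Example: the immaterial entries.}
  Proposition~\ref{prop:leibniz} allows repeated and non-orientable points, so it
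  also describes the entries of $\Det A$ that cardinality discards. Let $A$ be the
  graph on two vertices $x,y$ with adjacency matrix
  $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. Index the rows and
  columns of $\Lambda^2A$ by $xy$, $xx$, $yy$, and write $(p,q)$ for a set with
  $p$ positive and $q$ negative elements. The Proposition gives the entries
  $$
  \begin{pmatrix}
    (2,1)&(1,1)&(2,2)\\
    (1,1)&(1,1)&(1,1)\\
    (2,2)&(1,1)&(4,4)
  \end{pmatrix},
  $$
  in agreement with the enumeration in \cite[\S4.4]{KM}. The top left entry has
  cardinality $1=\det\norm{A}$, and the others have cardinality zero.
\end{blanko}

\end{document}
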